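\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\title{Perelman's entropy and a short proof of the Gromov--Hausdorff instability of round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Nash}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\tg}{\tilde g}
\providecommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
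\maketitle

\begin{abstract}
Buzano and Wang recently showed that, for $n\geq 3$, metrics on $\Sph^n$ can have $\nu$-entropy converging to that of the round sphere without approaching it in the Gromov--Hausdorff sense, even if they are conformal and uniformly bi-Lipschitz equivalent to the round metric and have the same volume. We give a short and elementary proof of this theorem. The metrics are defined by one explicit formula, and the analysis of almost minimising scales and test functions is replaced by a Gaussian average of the inequality that defines $\nu$. The argument needs no bound on the conformal factor. It therefore also shows that, without the bi-Lipschitz requirement, the diameters can tend to zero.
\end{abstract}

\section{Introduction and main results}

The $\nu$-entropy was introduced by Perelman \cite{Per} as a monotone quantity for the Ricci flow. For a single Riemannian metric it is the best constant in a family of logarithmic Sobolev inequalities, and one may ask how much this constant knows about distances. The basic test case is the round sphere. B.~Wang \cite{BWa} proved stability results for it, including distance estimates, under a lower Ricci curvature bound, and conjectured that the dynamical part of these results holds under an entropy hypothesis alone.

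Buzano and S.~Wang \cite[Theorem 1.2]{BW} discovered that, in dimensions $n\geq3$, entropy and volume together do not control distances. The purpose of this article is to give a simpler proof of their instability theorem. We write $g_0$ for the unit round metric on $\Sph^n$, $V_n$ for its volume, and $\nu_n=\nu(g_0)$.

\begin{thm}[Gromov--Hausdorff instability, Buzano--Wang \cite{BW}]\label{thm.main1}
Let $n\geq3$. There are smooth metrics $\widehat g_k$ on $\Sph^n$, conformal and uniformly bi-Lipschitz equivalent to $g_0$ and of volume $V_n$, such that
\begin{equation*}
	\nu(\widehat g_k)\to\nu_n \qquad\text{and}\qquad
	\liminf_{k\to\infty}\dGH\big((\Sph^n,\widehat g_k),(\Sph^n,g_0)\big)>0.
\end{equation*}
\end{thm}

In both proofs, a subsphere is shortened by a factor $e^{-c}$. The proof in \cite{BW} requires $c<-\nu_n/n$, while ours works for every $c>0$, with an entropy estimate that does not depend on $c$. A few more lines then give the following complement.

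\begin{thm}[Collapse to a point]\label{thm.main2}
Let $n\geq3$. There are smooth metrics $\widehat g_k$ on $\Sph^n$, conformal to $g_0$ and of volume $V_n$, such that $\nu(\widehat g_k)\to\nu_n$ and $\diam(\Sph^n,\widehat g_k)\to0$.
\end{thm}

The article \cite{BW} also contains two companion results: Gromov--Hausdorff stability for $n=2$, deduced from a spectral almost-rigidity theorem of Xu, and dynamical stability for $n=3$, deduced from the work of Hamilton and Perelman. We neither use nor reprove these.

\subsection{Comparison to previous instability results}

Lee, Naber and Neumayer \cite{LNN} showed for $n\geq4$ that curves can be shortened drastically under almost Euclidean lower bounds on scalar curvature and entropy. Kazaras and Xu \cite{KX1,KX2} carried out such a shortening in codimension two under scalar curvature bounds. Their model warping factor is a small negative power of $\log(1/r)$, and our conformal factor is a regularised form of this profile. Shortening a dense family of curves, as we do for Theorem \ref{thm.main2}, is an idea from \cite{LNN}, see also Lee and Topping \cite{LT}.

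The closest work is of course \cite{BW}, and we keep its geometric plan. From there we take the conformal deformation along a codimension-two sphere, the Hardy-type smallness of the gradient of the conformal factor, the resulting comparison of energies, and the radius argument for the Gromov--Hausdorff distance.

What we replace is the entropy estimate, which is the main part of their proof. For a metric $e^{2\varphi}g_0$, their comparison with the round $\W$-functional leaves an error $n\int\varphi w^2$, which is not small if the test function $w$ concentrates near the subsphere. To exclude this, \cite[Proposition 3.5]{BW} first bounds the entropy from above using the round minimiser. It then confines almost minimising scales to a compact interval, using the limits of $\mu(g_0,\tau)$ as $\tau\to0$ and $\tau\to\infty$ and the condition $c<-\nu_n/n$. Finally, it bounds the energy of almost minimisers and applies the Hardy inequality a second time. In our proof the error term cancels exactly, and all of these steps disappear. We use only the definition of $\nu$, and need neither the value, the sign, nor the minimiser of $\nu_n$. Our explicit conformal factor also removes the cutoff functions and tubular coordinates from the Hardy estimate.

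The tools are classical, and we prove what we need. Hardy inequalities are commonly derived from positive supersolutions, see for example D'Ambrosio and Dipierro \cite{DD}. The energy computation in Lemma \ref{lem.average} is a continuous form of the IMS localisation formula, see Simon \cite{Sim}. Splitting a measure by Gaussian weights is familiar from Eldan's localisation method, see Klartag and Lehec \cite[Section 5]{KL}.

\subsection{Outline of the proofs and organisation of the article}

Near the level set $\{\varphi=s\}$, the metric $e^{2\varphi}g$ is close to the constant multiple $e^{2s}g$. The scale $\tau$ for $e^{2\varphi}g$ therefore corresponds there to the scale $e^{-2s}\tau$ for $g$. We split a test function into pieces concentrated near these level sets, insert each piece into the $\W$-functional of $g$ \emph{at its own scale}, and average over $s$. By convexity, nothing is lost in the logarithmic term. The loss in the energy term is governed by $\abs{\nabla\varphi}^2$, and the size of $\varphi$ never enters. Exchanging the two metrics gives the opposite inequality.

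It remains to find a $\varphi$ with small gradient that takes a fixed negative value on a subsphere. We take $\varphi=-\frac1k\log h$, where $h$ is a smoothed logarithmic potential of the subsphere.

Section \ref{sec.preliminaries} fixes the notation. Theorem \ref{thm.main1} is proved in Section \ref{sec.instability}, and Theorem \ref{thm.main2} in Section \ref{sec.collapse}.

\section{Preliminaries and notation}\label{sec.preliminaries}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$ with scalar curvature $R_g$. A \emph{test function} for $g$ is a smooth $v>0$ with $\int_Mv^2\,dV_g=1$. Following the notation of \cite{BW}, we put
\begin{equation*}
	Q_g(v)=\int_M\big(4\abs{\nabla v}_g^2+R_gv^2\big)\,dV_g,\qquad
	\Nash_g(v^2)=\int_Mv^2\log v^2\,dV_g.
\end{equation*}

\begin{defn}
The \emph{$\nu$-entropy} $\nu(g)$ is the infimum of
\begin{equation*}
	\W_g(v,\tau)=\tau Q_g(v)-\Nash_g(v^2)-n-\frac n2\log(4\pi\tau)
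\end{equation*}
over all test functions $v$ and all scales $\tau>0$.
\end{defn}

It is standard that $\nu(g)$ is finite when $R_g>0$.

Given a conformal metric $\tg=e^{2\varphi}g$ and a smooth function $v$, we write
\begin{equation}\label{eq.zE}
	z=e^{(n-2)\varphi/2}v,\qquad
	E=\int_M\abs{\nabla\varphi}_g^2\,z^2\,dV_g=\int_M\abs{\nabla\varphi}_{\tg}^2\,v^2\,dV_{\tg}.
\end{equation}
Exchanging $g$ and $\tg$ thus exchanges $z$ and $v$ and leaves $E$ unchanged. With all operators on the right taken with respect to $g$, the conformal transformation rules read
\begin{align*}
	4\abs{\nabla v}_{\tg}^2\,dV_{\tg}&=\abs{2\nabla z-(n-2)z\nabla\varphi}^2\,dV_g,\\
	R_{\tg}\,v^2\,dV_{\tg}&=\big(R_g-2(n-1)\Delta\varphi-(n-1)(n-2)\abs{\nabla\varphi}^2\big)z^2\,dV_g.
\end{align*}
Adding them and integrating the Laplacian term by parts gives
\begin{equation}\label{eq.conformal-Q}
	Q_{\tg}(v)=Q_g(z)+4\int_Mz\langle\nabla z,\nabla\varphi\rangle\,dV_g-(n-2)E.
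\end{equation}

Finally, $\dGH(X,Y)$ is half the infimum of the distortions of all correspondences between $X$ and $Y$, see \cite[Theorem 7.3.25]{BBI}.

\section{Gromov--Hausdorff instability of $\Sph^n$ for $n\geq3$}\label{sec.instability}

Regard $\Sph^n$ as the unit sphere in $\R^{n+1}$ and fix any $c>0$. The function $p=x_1^2+x_2^2$ vanishes exactly on a great sphere $\Sigma$ of dimension $n-2\geq1$.

\begin{defn}
For integers $k\geq2n$ with $e^{ck}\geq3$, we set
\begin{equation*}
	g_k=h_k^{-2/k}g_0,\qquad\text{where}\quad h_k=3-\log(p+\delta_k),\quad \delta_k=\exp(3-e^{ck})\in(0,1].
\end{equation*}
\end{defn}

The function $h_k$ is smooth, satisfies $2\leq h_k\leq e^{ck}$, and equals $e^{ck}$ on $\Sigma$. Hence
\begin{equation}\label{eq.bilip}
	e^{-2c}g_0\leq g_k\leq g_0\quad\text{on }\Sph^n,\qquad g_k=e^{-2c}g_0\quad\text{along }\Sigma.
\end{equation}
We begin with the gradient of the conformal factor.

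\begin{lem}[Hardy inequality]\label{lem.Hardy}
If $h>0$ is a smooth function on $(\Sph^n,g_0)$ with $2\Delta h\leq R_{g_0}h$, then
\begin{equation*}
	\int_{\Sph^n}\abs{\nabla\log h}^2z^2\,dV_{g_0}\leq Q_{g_0}(z)\qquad\text{for all }z\in C^\infty(\Sph^n).
\end{equation*}
The hypothesis holds for $h=3-\log(p+\delta)$ whenever $0<\delta\leq1$.
\end{lem}

\begin{proof}
The inequality follows by expanding a square and integrating by parts:
\begin{equation*}
	0\leq\int_{\Sph^n}\abs{2\nabla z-z\nabla\log h}^2\,dV_{g_0}
	=\int_{\Sph^n}\Big(4\abs{\nabla z}^2+\frac{2\Delta h}{h}z^2-\abs{\nabla\log h}^2z^2\Big)\,dV_{g_0}.
\end{equation*}
From $\Delta x_i=-nx_i$ and $\langle\nabla x_i,\nabla x_j\rangle=\delta_{ij}-x_ix_j$ we get $\Delta p=4-2(n+1)p$ and $\abs{\nabla p}^2=4p(1-p)$. For $h=3-\log(p+\delta)$, this gives
\begin{equation*}
	\Delta h=\frac{\abs{\nabla p}^2}{(p+\delta)^2}-\frac{\Delta p}{p+\delta}
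	\leq\frac{4(1-p)-\Delta p}{p+\delta}=\frac{2(n-1)p}{p+\delta}\leq2(n-1).
\end{equation*}
As $h\geq2$, we conclude that $2\Delta h\leq n(n-1)h=R_{g_0}h$.
\end{proof}

The next proposition says that an estimate of this type is all that the entropy requires.

\begin{prop}[Entropy of conformal metrics]\label{prop.entropy}
Let $(M^n,g)$ be closed with $R_g>0$, and let $0<\eps\leq\frac1{2n}$. If $\varphi\in C^\infty(M)$ satisfies
\begin{equation}\label{eq.small}
	\int_M\abs{\nabla\varphi}_g^2\,z^2\,dV_g\leq\eps^2Q_g(z)\qquad\text{for all }z\in C^\infty(M),
\end{equation}
then $\abs{\nu(e^{2\varphi}g)-\nu(g)}\leq n(n+2)\eps$.
\end{prop}

We obtain it by applying the following lemma in both directions.

\begin{lem}[Averaging over scales]\label{lem.average}
Let $g$ and $\tg=e^{2\varphi}g$ be any two conformal metrics on a closed manifold $M^n$, and let $\eps,A>0$. Suppose that, in the notation \eqref{eq.zE}, every smooth $v>0$ satisfies
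\begin{equation}\label{eq.hyp}
	Q_g(z)+E/\eps\leq A\,Q_{\tg}(v).
\end{equation}
Then $\nu(g)\leq\nu(\tg)+n\eps+\frac n2\log A$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem.average}]
Fix $\tau>0$ and a test function $v$ for $\tg$. Then $w=e^{n\varphi/2}v=e^\varphi z$ is a test function for $g$. Let $G(t)=(2\pi\eps)^{-1/2}e^{-t^2/(2\eps)}$ be the Gaussian density of mean $0$ and variance $\eps$, and for $s\in\R$ define
\begin{equation*}
	m(s)=\int_MG(s-\varphi)\,w^2\,dV_g,\qquad w_s=\Big(\frac{G(s-\varphi)}{m(s)}\Big)^{1/2}w.
\end{equation*}
Each $w_s$ is a test function for $g$, so $\nu(g)\leq\W_g(w_s,e^{-2s}\tau)$. We integrate this against the probability measure $m(s)\,ds$ and obtain
\begin{equation}\label{eq.average}
	\nu(g)\leq\tau\int_\R e^{-2s}Q_g(w_s)\,m\,ds-\int_\R\big(\Nash_g(w_s^2)-ns\big)\,m\,ds-n-\frac n2\log(4\pi\tau).
\end{equation}
Since $M$ is compact, all integrands decay like Gaussians in $s$, uniformly on $M$, and we may use Fubini's theorem freely.

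\emph{Step 1: the logarithmic term.}

As $G$ has mass one and mean zero, we have $\int_\R w_s^2\,m\,ds=w^2$ pointwise and $\int_\R s\,m\,ds=\int_M\varphi w^2\,dV_g$. Jensen's inequality for $x\log x$, applied at each point of $M$, gives
\begin{equation}\label{eq.log-term}
	\int_\R\big(\Nash_g(w_s^2)-ns\big)\,m\,ds\geq\int_Mw^2\big(\log w^2-n\varphi\big)\,dV_g=\Nash_{\tg}(v^2).
\end{equation}

\emph{Step 2: the energy term.}

Put $t=s-\varphi+2\eps$. Completing the square in the exponent shows that
\begin{equation*}
	e^{-2s}m(s)\,w_s^2=e^{-2(s-\varphi)}G(s-\varphi)\,z^2=e^{2\eps}G(t)\,z^2.
\end{equation*}
For fixed $s$, we have $2\nabla\big(\sqrt{G(t)}\,z\big)=\sqrt{G(t)}\,\big(2\nabla z+\frac t\eps z\nabla\varphi\big)$. We integrate first in $s$, using $t$ as the variable at each point of $M$. As $G$ has mean zero and variance $\eps$, this yields
\begin{equation}\label{eq.energy-term}
\begin{aligned}
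	\int_\R e^{-2s}Q_g(w_s)\,m\,ds
	&=e^{2\eps}\int_M\int_\R\Big(\big|2\nabla z+\tfrac t\eps z\nabla\varphi\big|_g^2+R_gz^2\Big)G(t)\,dt\,dV_g\\
	&=e^{2\eps}\big(Q_g(z)+E/\eps\big).
\end{aligned}
\end{equation}

Inserting \eqref{eq.log-term}, \eqref{eq.energy-term} and \eqref{eq.hyp} into \eqref{eq.average}, we arrive at
\begin{equation*}
	\nu(g)\leq\W_{\tg}(v,Ae^{2\eps}\tau)+\frac n2\log(Ae^{2\eps}).
\end{equation*}
Now take the infimum over $v$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.entropy}]
Let $\tg=e^{2\varphi}g$. We have $E\leq\eps^2Q_g(z)$ by assumption, and $4\int_M\abs{\nabla z}^2\,dV_g\leq Q_g(z)$ because $R_g>0$. By \eqref{eq.conformal-Q} and the Cauchy--Schwarz inequality,
\begin{equation*}
	\abs{Q_{\tg}(v)-Q_g(z)}\leq\big(2\eps+(n-2)\eps^2\big)Q_g(z)\leq n\eps\,Q_g(z).
\end{equation*}
Set $A=1+2(n+1)\eps$. Since $n\eps\leq\frac12$, it follows that
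\begin{align*}
	Q_g(z)+E/\eps&\leq\frac{1+\eps}{1-n\eps}\,Q_{\tg}(v)\leq A\,Q_{\tg}(v),\\
	Q_{\tg}(v)+E/\eps&\leq\big(1+(n+1)\eps\big)Q_g(z)\leq A\,Q_g(z).
\end{align*}
These are the hypothesis \eqref{eq.hyp} and its counterpart with $g$ and $\tg$ exchanged. Lemma \ref{lem.average} therefore gives $\abs{\nu(\tg)-\nu(g)}\leq n\eps+\frac n2\log A\leq n(n+2)\eps$.
\end{proof}

The instability theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{thm.main1}]
By Lemma \ref{lem.Hardy}, the function $\varphi=-\frac1k\log h_k$ satisfies \eqref{eq.small} on $(\Sph^n,g_0)$ with $\eps=\frac1k$. Proposition \ref{prop.entropy} gives
\begin{equation*}
	\abs{\nu(g_k)-\nu_n}\leq\frac{n(n+2)}k.
\end{equation*}
Off $\Sigma$ we have $1\leq h_k\leq3-\log p$, so the volume densities $h_k^{-n/k}\leq1$ tend to $1$ almost everywhere, and $\Vol(\Sph^n,g_k)\to V_n$ by dominated convergence. Hence there are constants $a_k\to1$ such that $\widehat g_k=a_k^2g_k$ has volume $V_n$. These metrics are conformal to $g_0$, uniformly bi-Lipschitz equivalent to it by \eqref{eq.bilip}, and satisfy $\nu(\widehat g_k)=\nu(g_k)\to\nu_n$ by scale invariance.

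For the distance, we use the radius argument of \cite{BW}. Let $d_k$ and $d_0$ be the distance functions of $g_k$ and $g_0$, and fix $x\in\Sigma$. As $n\geq3$, the sphere $\Sigma$ contains half a great circle from $x$ to $-x$, so \eqref{eq.bilip} gives $d_k(x,-x)\leq e^{-c}\pi$ as well as $d_k\leq d_0$. Any $y\in\Sph^n$ can be reached from $x$ either directly or through $-x$. Adding the two bounds,
\begin{equation*}
	2d_k(x,y)\leq d_0(x,y)+e^{-c}\pi+d_0(-x,y)=(1+e^{-c})\pi.
\end{equation*}
Given a correspondence between $(\Sph^n,\widehat g_k)$ and $(\Sph^n,g_0)$, choose $x'$ corresponding to $x$, and then $y$ corresponding to $-x'$. The distortion is at least $d_0(x',-x')-a_kd_k(x,y)\geq\pi-\frac\pi2a_k(1+e^{-c})$. Therefore
\begin{equation*}
	\liminf_{k\to\infty}\dGH\big((\Sph^n,\widehat g_k),(\Sph^n,g_0)\big)\geq\frac\pi4(1-e^{-c})>0.\qedhere
\end{equation*}
\end{proof}

\begin{rem}
Before rescaling, the metrics in \cite{BW} equal $g_0$ outside shrinking neighbourhoods of $\Sigma$. This is not part of the theorem, but it is easily arranged. Choose a smooth $F:[-c,0]\to[-c,0]$ with $F(-c)=-c$ and $F=0$ on $[-\frac c2,0]$, and replace $\varphi$ by $F\circ\varphi$. The new function vanishes where $p\geq\exp(3-e^{ck/2})$, the properties \eqref{eq.bilip} persist, and \eqref{eq.small} holds with $\eps=\frac1k\max\abs{F'}$.
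\end{rem}

\section{Collapse of $\Sph^n$ to a point for $n\geq3$}\label{sec.collapse}

The hypothesis of Lemma \ref{lem.Hardy} is preserved under sums, so many subspheres can be shortened at once.

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Fix $k\geq1$ and a finite $\frac1k$-dense subset of $(\Sph^n,g_0)$. As $n\geq3$, there are great spheres $\Sigma_1,\ldots,\Sigma_N$ of codimension two such that any two points of this subset are joined by a minimising geodesic inside some $\Sigma_j$. Let $p_j$ be the rotated copy of $p$ that vanishes on $\Sigma_j$. For $0<\eps\leq\frac1{2n}$, set
\begin{equation*}
	g_{k,\eps}=h^{-2\eps}g_0,\qquad\text{where}\quad h=\sum_{j=1}^N\big(3-\log(p_j+\delta)\big),\quad\delta=\exp(-k^{1/\eps}).
\end{equation*}
Then $g_{k,\eps}\leq g_0$ everywhere. On each $\Sigma_j$ we have $h\geq k^{1/\eps}$, and thus $g_{k,\eps}\leq k^{-2}g_0$. Consequently,
\begin{equation*}
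	\diam(\Sph^n,g_{k,\eps})\leq\frac{2+\pi}k.
\end{equation*}
Lemma \ref{lem.Hardy} and Proposition \ref{prop.entropy} give $\abs{\nu(g_{k,\eps})-\nu_n}\leq n(n+2)\eps$. Since $1\leq h\leq\sum_j(3-\log p_j)$, dominated convergence shows that $\Vol(\Sph^n,g_{k,\eps})\to V_n$ as $\eps\to0$ with $k$ fixed. Choose $\eps_k\leq\frac1k$ so small that this volume is within $\frac1k$ of $V_n$, and let $\widehat g_k$ be the constant multiple of $g_{k,\eps_k}$ with volume $V_n$. The scaling constants tend to $1$, so these metrics have all the required properties.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BBI} D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{BW} R.~Buzano and S.~Wang, \emph{Perelman's entropy and Gromov--Hausdorff versus dynamical stability of round spheres}, arXiv:2611.06678.

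\bibitem{DD} L.~D'Ambrosio and S.~Dipierro, \emph{Hardy inequalities on Riemannian manifolds and applications}, arXiv:1210.5723.

\bibitem{KX1} D.~Kazaras and K.~Xu, \emph{Drawstrings and flexibility in the Geroch conjecture}, arXiv:2309.03756.

\bibitem{KX2} D.~Kazaras and K.~Xu, \emph{Codimension 2 drawstrings with scalar curvature lower bounds}, arXiv:2501.09149.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Isoperimetric inequalities in high-dimensional convex sets}, arXiv:2406.01324.

\bibitem{LNN} M.-C.~Lee, A.~Naber and R.~Neumayer, \emph{$d_p$ convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds}, arXiv:2010.15663.

\bibitem{LT} M.-C.~Lee and P.~M.~Topping, \emph{Metric limits of manifolds with positive scalar curvature}, preprint, 2022.

\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

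\bibitem{Sim} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\bibitem{BWa} B.~Wang, \emph{The local entropy along Ricci flow. Part B: the pseudo-locality theorems}, arXiv:2010.09981.

\end{thebibliography}
}

\end{document}
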